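# Sharp sparseness thresholds for injective colouring with Δ+2 colours

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cranston, Kim and Yu proved that χᵢ(G) ≤ Δ+2 whenever Δ ≥ 4 and mad(G) < 14/5. We raise the constant 14/5 for every Δ ≥ 4 and determine its optimal value at both ends of the range. It is exactly 26/9 for Δ = 4, and it tends to 7/2 as Δ → ∞. More generally, the limiting threshold for Δ+c colours is 4 − 2/(c+2), even for list colouring. The same proof answers a question of Bonamy, Lévêque and Pinlou on list colouring squares of sparse graphs.

## 1. Introduction

Graphs are finite and simple, Δ is the maximum degree, and mad is the maximum average degree. Let G⁽²⁾ be the graph on V(G) in which two vertices are adjacent when they have a common neighbour in G. The injective chromatic number is χᵢ(G) = χ(G⁽²⁾). We write ch for the list chromatic number and G² for the square of G.

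### Previous results

To my knowledge, the best results so far are the following.

* Cranston, Kim and Yu [3] proved that χᵢ(G) ≤ Δ+2 if Δ ≥ 4 and mad(G) < 14/5.
* Li and Xu [7] proved the same bound if Δ ≥ 12 and mad(G) < 3.
* Bonamy, Lévêque and Pinlou proved that Δ+1 colours suffice if Δ ≥ 17 and mad(G) < 3 [1]. They also proved that Δ colours suffice if mad(G) < 3−ε and Δ is large [2].

All of these hold for list colouring.

For squares, let M(C) be the supremum of the numbers m such that mad(G) < m implies ch(G²) ≤ Δ+C for all sufficiently large Δ. A construction of Charpentier (see [2]) gives M(C) ≤ 4 − 2/(C+1). Bonamy, Lévêque and Pinlou proved equality for C = 1 and asked whether it always holds [2, Question 1]. Yancey [8] proved M(C) ≥ 4 − 4/(C+1) for C ≥ 3.

### New results

**Theorem 1.** *Let G have maximum degree Δ ≥ 4. Then χᵢ(G) ≤ Δ+2 in each of the following cases:*

1. *Δ ≠ 5 and mad(G) < 26/9;*
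2. *Δ = 5 and mad(G) < 76/27;*
3. *Δ ≥ 9 and mad(G) < 3.*

*The constant in case 1 is best possible: there is a graph with Δ = 4, mad = 26/9 and χᵢ ≥ 7.*

**Theorem 2.** *Let c ≥ 0 be an integer and let 0 < ε ≤ 1. If*

$$\operatorname{mad}(G)<4-\frac{2}{c+2}-\varepsilon\qquad\text{and}\qquad \Delta\ge 97\lceil 32/\varepsilon\rceil^{7},$$

*then ch(G⁽²⁾) ≤ Δ+c and ch(G²) ≤ Δ+c+1.*

*Conversely, for every Δ ≥ c+2 there is a graph with maximum degree Δ, mad < 4 − 2/(c+2) and χᵢ > Δ+c.*

Taking c = 2 shows that, for large Δ, the constant 14/5 can be replaced by any number below 7/2, but not by 7/2. Together with Charpentier's construction, Theorem 2 also gives **M(C) = 4 − 2/(C+1) for every C ≥ 1**.

Theorem 1 is proved only for ordinary colouring. I do not know whether 26/9 also works for Δ = 5.

### Tools

Besides Hall's theorem, we use three published results.

**Haxell's theorem [5].** If H has maximum degree at most d ≥ 1 and V₁,…,Vᵣ are disjoint vertex sets of size at least 2d, then some independent set of H contains a vertex of each Vᵢ.

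**Gallai's theorem [4].** In a 7-critical graph, every block of the subgraph induced by the vertices of degree 6 is a clique or an odd cycle.

A *composition* of graphs G₁ and G₂ is formed by deleting an edge xy of G₁, splitting a vertex z of G₂ into two vertices of positive degree, and identifying these with x and y. A *7-Ore graph* is a graph obtained from copies of K₇ by compositions.

**The Kostochka–Yancey theorem [6], for 7-critical graphs.** A 7-critical graph with n vertices and e edges satisfies 12e ≥ 40n − 28. If it is not 7-Ore, then 12e ≥ 40n − 16.

## 2. Sharpness

We adapt Charpentier's construction. Take a vertex u adjacent to v₁,…,v_Δ, and a vertex x adjacent to v₁ and to new vertices w₀,…,w_c. For each i ≥ 2 and each j, add a vertex s_ij adjacent to vᵢ and wⱼ. If Δ ≥ c+2, the maximum degree is Δ. The vertices vᵢ and wⱼ form a clique of size Δ+c+1 in G⁽²⁾.

To bound mad, we share each edge between its two ends. Put σ = 1/(c+2).

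* The vertex s_ij takes all of s_ij wⱼ and 1−σ of s_ij vᵢ.
* The vertex vᵢ takes the remaining σ of each s_ij vᵢ, and all of uvᵢ.
* The vertex wⱼ takes xwⱼ, and x takes xv₁.

Every vertex receives at most 2−σ, and u, x, v₁ and the wⱼ receive strictly less. A subgraph avoiding these vertices is a forest. Hence mad < 4−2σ, which proves the converse part of Theorem 2.

For c = 2 and Δ = 4, this graph has 18 vertices, 26 edges and χᵢ ≥ 7. Share its edges differently. Each vertex of degree 2 takes 13/18 of each of its edges. Each of v₂, v₃, v₄, w₀, w₁, w₂ takes 11/18 of its edge to u or x. All remainders go to the other ends. Every vertex then receives exactly 13/9, so mad = 26/9. This proves the sharpness claim in Theorem 1.

## 3. Proof of Theorem 2

### 3.1 Disjoint cliques plus a graph of bounded degree

**Lemma 3.** *Let H have maximum degree at most d ≥ 1, and let V(H) be partitioned into parts. Suppose that in each part K every vertex has a list L(v) of size at least |K|−d, and at least 96d³ vertices have lists of size at least |K|. Then H has a proper L-colouring in which the vertices of each part receive distinct colours.*

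*Proof.* We may delete the edges of H inside parts. Put m = 48d². In each part K choose m disjoint sets, each consisting of 2d vertices with lists of size at least |K|. By Haxell's theorem we can pick one vertex from each set so that the picked vertices are independent in H. Call them *special*.

A colour is *common* for K if it lies in the lists of at least m/2 special vertices of K. Otherwise it is *rare* for K. If a special vertex has at most 5d rare colours in its list, it *protects* all of them. Otherwise it protects nothing.

We colour the parts one at a time. A vertex *sees* the colours of its coloured H-neighbours. A colour is currently *saturated* for a part if at least m/5 special vertices of that part see it. At most 5d colours are saturated for any part.

When the turn of K comes, form L′(v) for each v ∈ K by removing from L(v):

* the colours that v sees;
* for each special H-neighbour u of v, the colours that u protects and the colours saturated for the part of u.

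A special vertex loses only the colours it sees. Every v ∈ K satisfies

$$|L'(v)|\ge |K|-2d-10d^2\ge |K|-m/4 .$$

We will give the vertices of K distinct colours from the lists L′. Since each colour is used at most once in K, this maintains two invariants:

* no special vertex sees a colour that it protects;
* each colour is seen by fewer than m/5+d ≤ m/4 special vertices of any one part.

Suppose that distinct colours cannot be chosen. By Hall's theorem there is a set Z ⊆ K such that R = ⋃_{v∈Z} L′(v) satisfies |R| < |Z|. Then |Z| > |K| − m/4. So the set S of special vertices in Z omits fewer than m/4 special vertices of K.

A common colour lies in the lists of more than m/4 vertices of S, and not all of these see it. Hence R contains every common colour.

A rare colour is missing from the lists of more than m/4 vertices of S. Each v ∈ S satisfies |R∖L(v)| < d, because |L′(v)| ≥ |K|−d and |R| < |K|. By double counting, R contains at most md/(m/4) = 4d rare colours.

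Now take any v ∈ S. At most d colours of L(v) lie outside R, so L(v) contains at most 5d rare colours. Therefore v protects them, and they all lie in L′(v) ⊆ R. Thus L(v) ⊆ R, contradicting |R| < |K| ≤ |L(v)|. ∎

### 3.2 A minimal uncolourable set

Let (Γ,k) be either (G⁽²⁾, Δ+c) or (G², Δ+c+1). Put

$$D=\lceil 32/\varepsilon\rceil,\qquad N=96D^6,\qquad \sigma=1/(c+2).$$

Suppose Γ cannot be coloured from some lists of size k. Choose a minimal set P such that Γ[P] cannot be coloured from them. Then Γ[P] has minimum degree at least k.

Let G′ be the subgraph of G induced by P together with all vertices having at least two neighbours in P. Every edge of Γ[P] comes from a path of length at most 2 in G′. In the rest of this section, "degree" and "neighbour" refer to G′, and neighbours in Γ[P] are called *conflicts*. Let G′ have n vertices and e edges, so e < 2n.

Call a vertex *big* if its degree is at least D, and *small* otherwise. There are at most 4n/D big vertices. For a small vertex v, say that z ≠ v is *near* v if z is a small neighbour of v or is adjacent to one. Fewer than D² vertices are near v.

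Since k > D², every small vertex of P has a big neighbour. Call such a vertex *poor* if it has exactly one big neighbour, its *hub*. A poor vertex has at least Δ conflicts, so its hub has degree at least Δ−D² ≥ ND. Hence there are at most 4n/(ND) hubs.

Partition the poor vertices into *parts* according to their hubs. Let v lie in a part K with hub u. Then:

(∗) Apart from at most k−c−|K| vertices, every conflict of v outside K is near v. Every poor conflict of v outside K is near v.

Indeed, the only exceptions are the neighbours of u outside K and, when Γ = G², the vertex u itself. None of these is poor.

**Claim.** *The parts can be ordered K₁,…,K_t so that, for each i, all but fewer than N vertices of Kᵢ have at least c+1 near vertices in*

$$E_i=\{v\in P: v\text{ is not poor}\}\cup K_1\cup\dots\cup K_{i-1}.$$

*Proof.* Choose the parts one after another. Suppose that at step i some parts remain but none of them qualifies. Colour Γ[Eᵢ], using the minimality of P. By (∗), each vertex of a remaining part K has at least |K|−D² available colours. Moreover, at least N vertices of K have at most c near vertices in Eᵢ, and these have at least |K| available colours. Also by (∗), the conflicts between different remaining parts form a graph of maximum degree at most D². Lemma 3 with d = D² extends the colouring to P, a contradiction. ∎

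The total number of exceptional vertices in the Claim is at most N·4n/(ND) = 4n/D.

### 3.3 Counting edges

Order V(G′) as follows:

1. the big vertices;
2. the small vertices of P that are not poor;
3. the parts K₁,…,K_t, in this order;
4. the small vertices outside P.

Give each small vertex w a charge j(w) equal to its number of earlier neighbours. The total charge is at most e. Poor vertices have j ≥ 1, and all other small vertices have j ≥ 2.

A small vertex with earlier neighbours z₁ < ⋯ < z_j, where j ≥ 2, sends σ to z₂ and 1 to each of z₃,…,z_j. It keeps 2−σ.

Now let v be a non-exceptional poor vertex with j(v) = 1. Its only earlier neighbour is its hub, so all its small neighbours come after it. By the Claim, at least c+1 earlier vertices z are near v. Each such z is adjacent to a small neighbour w of v, with z < v < w. If one w accounts for two such vertices z, then w sends 1 to v. Otherwise v receives at least (c+1)σ = 1−σ. In both cases v ends with at least 2−σ.

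So all but at most 8n/D vertices end with charge at least 2−σ. Therefore

$$\operatorname{mad}(G)\ge \frac{2e}{n}\ge(4-2\sigma)\Bigl(1-\frac 8D\Bigr)\ge 4-\frac{2}{c+2}-\varepsilon .$$

This contradiction proves Theorem 2. ∎

## 4. Theorem 1: set-up and the case Δ ≥ 5

### 4.1 Points and lines

Let k = Δ+2, and suppose that mad(G) < 2ρ and χᵢ(G) > k. Choose a minimal set P such that Γ = G⁽²⁾[P] is not k-colourable. Call the elements of P *points*.

Let U be the set of vertices of G with at least two neighbours in P. Each u ∈ U defines a *line*, namely its set of neighbours in P. Lines defined by different vertices are regarded as different. An *s-line* is a line of size s, where 2 ≤ s ≤ Δ. Two points are adjacent in Γ exactly when they lie on a common line.

Let I be the number of point–line incidences. An edge of G gives at most two incidences, and it gives two only if both its ends lie in P∩U. Hence

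$$I\le e(G[P\cup U])+e(G[P\cap U])<\rho\,(|P|+|U|).\tag{1}$$

The *type* of a point is the multiset of sizes of its lines. By minimality, every point v satisfies

$$t(v):=\sum_{A\ni v}(|A|-1)\ \ge\ d_\Gamma(v)\ \ge\ \Delta+2.\tag{2}$$

In particular, every point lies on at least two lines.

Call v *tight* if it lies on exactly two lines A, B and t(v) = k. In that case d_Γ(v) = k, A∩B = {v}, and |A|, |B| ≥ 4. Let F be the graph whose vertices are the lines and whose edges are the tight points, each joining its two lines. This graph is simple.

**Lemma 4.** *F is a forest.*

*Proof.* Suppose A₁…Aᵣ is a cycle of F. Its tight points induce a cycle in Γ. Colour all other points, and let Sᵢ be the set of the |Aᵢ|−2 colours used on Aᵢ. Each uncoloured point has at least two available colours.

A cycle with lists of size at least 2 is colourable unless it is odd and all its lists are the same 2-set. So r is odd, and Sᵢ and Sᵢ₊₁ partition the same set of k−2 colours for every i. This gives Sᵢ₊₂ = Sᵢ for all i. As r is odd, all the Sᵢ are equal, which is impossible. ∎

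### 4.2 The case Δ ≥ 5

Write ρ = p/q and choose numbers μ_s as in the table below. Unlisted values of μ_s are 0.

Give each incidence charge q. Each s-line takes p+μ_s, drawn equally from its incidences. Each incidence passes the remainder

$$f(s)=q-\frac{p+\mu_s}{s}$$

to its point. The last five columns of the table are lower bounds on f.

| Δ | p | q | μ | f(2) | f(3) | f(4) | f(5) | f(s), s ≥ 6 |
|---|---|---|---|---|---|---|---|---|
| 5 | 38 | 27 | μ₄ = μ₅ = 2 | 8 | 14 | 17 | 19 | – |
| 6, 7, 8 | 780 | 540 | μ₄ = μ_Δ = 48, μ₅ = 20 | 150 | 280 | 333 | 380 | 402 |
| ≥ 9 | 180 | 120 | μ₄ = μ_Δ = 8 | 30 | 60 | 73 | 84 | 90 |

In the last row we also have f(s) ≥ 97 for s ≥ 8, and f(Δ) ≥ 99.

Root each component of F. Each non-root s-line gives μ_s to the tight point joining it to its parent. Every line keeps at least p. We show that every point receives at least p, which contradicts (1).

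*Points on two lines.* By (2), the two sizes sum to at least Δ+4.

* For Δ = 5, type (4,5) receives 17+19+2 = 38, and type (5,5) receives 38.
* For 6 ≤ Δ ≤ 8, type (4,Δ) receives at least 333+402+48 = 783. Type (5,5) occurs only for Δ = 6, where it is tight and receives 760+20 = 780. Every other type receives at least 380+402 = 782.
* For Δ ≥ 9, type (4,Δ) receives at least 73+99+8 = 180. Type (5,s) has s ≥ 8 and receives at least 84+97 = 181. Every other type receives at least 180.

*Points on three or more lines.* For Δ = 5, type (2,4,4) receives 42. By (2), every other type can be reduced, by shrinking or discarding entries, to one of

(2,3,Δ), (2,4,5), (3,3,3), (2,2,2,Δ), (2,2,3,3), (2,2,2,2,3), (2,2,2,2,2,2).

The lower bounds in each row of the table increase with s. So these points receive at least 41, 832 and 180 in the three rows respectively.

This proves Theorem 1 for Δ ≥ 5.

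## 5. The case Δ = 4

Here k = 6 and ρ = 13/9. We write types as words such as 442. The points on two lines are exactly the tight points, and they have type 44.

### 5.1 Weights

Let a_s = a_s(v) be the number of s-lines through v. Define

$$w(v)=30a_2+56a_3+69a_4-156,\qquad W=\sum_{v\in P}w(v).$$

An s-line contributes 108s−156 to W. Hence W = 12(9I − 13(|P|+|U|)), and (1) gives

$$W\le-12.\tag{3}$$

For a non-tight point put g(v) = w(v) − 12a₄ = 30a₂+56a₃+57a₄−156. We need the following values.

| type | 442 | 432 | 4222 | 443 |
|---|---|---|---|---|
| w | 12 | −1 | 3 | 38 |
| g | −12 | −13 | −9 | 14 |

Every other non-tight type has g ≥ 0. Indeed, by (2), such a point has three lines all of size at least 3, or four lines of which two have size at least 3, or five lines of which one has size at least 3, or at least six lines.

From now on, restrict F to the 4-lines, and let τ be its number of components. By (3), some point has negative weight, and such a point lies on a 4-line. So τ ≥ 1.

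### 5.2 Applying the Kostochka–Yancey theorem

Let Γ′ be a 7-critical subgraph of Γ. By the minimality of P it is spanning. Let it have n vertices and e edges.

Put η(v) = t(v) − d_{Γ′}(v) ≥ 0. Tight points have η = 0. The sum of all η(v) is even, since ∑t(v) = ∑_A |A|(|A|−1).

Set s(v) = 0 for tight points. For all other points set

$$s(v)=12(a_2+a_3+a_4-3)+8a_3+18\eta(v)\ \ge 0 .$$

Let S = ∑s(v). For non-tight v we have the identity

$$w(v)=18d_{\Gamma'}(v)-120+3a_4+s(v).$$

For tight v, the weight w(v) is 12 less than the right-hand side. By Lemma 4, the number of 4-lines minus the number of tight points equals τ. Summing over all points gives

$$W=3(12e-40n)+12\tau+S.\tag{4}$$

**Lemma 5.** *Γ′ is not 7-Ore.*

*Proof.* Suppose first that Γ′ = K₇. If no point is tight, then W ≥ −7, contrary to (3). So let x be a tight point, on lines A and B. The nine pairs between A−x and B−x are covered by other lines. A line of size 2, 3 or 4 covers at most 1, 2 or 4 of these pairs, and contributes 60, 168 or 276 to W. Hence W ≥ 2·276 + 9·60 − 7·156 = 0, again contrary to (3).

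Call a 5-clique *low* if all its vertices have degree 6. We claim that for every edge of a 7-Ore graph, some low clique avoids both its ends. This is clear for K₇. In a composition, induction gives a low clique in G₁−x−y and another in G₂−z. Both remain low. They are disjoint and no edge joins them, so every edge avoids one of them. This proves the claim, and it shows that every 7-Ore graph other than K₇ has two disjoint low cliques.

Next we show that every low clique Q of Γ′ satisfies ∑_{v∈Q} s(v) ≥ 32. A non-tight point of degree 6 in Γ′ has s ≥ 8, because it lies on at least four lines, or lies on a 3-line, or has η ≥ 1. So we may assume that Q contains two tight points, say x on lines A, B and x′ on lines A, C. The set Q∖A is non-empty and is contained in B∩C.

* If Q∖A has at least two points, each of them has η ≥ 1.
* If Q∖A = {v}, then v is also adjacent to the two points of A∖{x,x′}. These lie on neither B nor C, so t(v) ≥ 8 and η(v) ≥ 2.

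In both cases the sum is at least 36.

Thus, if Γ′ is 7-Ore and not K₇, then S ≥ 64. By (4) and the Kostochka–Yancey theorem, W ≥ −84+12+64 = −8, contrary to (3). ∎

The Kostochka–Yancey theorem, (3) and (4) now give

$$12\tau+S\le 36,\qquad\text{so}\qquad \tau\le3\ \text{ and }\ S\le 24.\tag{5}$$

Since ∑η is even and 18∑η ≤ 24, every η(v) is 0. Therefore Γ′ = Γ, and any two lines share at most one point.

**Lemma 6.** *The sum of g over the points of types other than 44 and 442 is at least −18. Moreover, some point is tight.*

*Proof.* Suppose there is no 3-line. Then the only negative terms come from type 4222. By (5) there are at most two such points, so the sum is at least −18.

Suppose there is a 3-line {z₁,z₂,z₃}. By (5), we have τ = 1, each zᵢ has s = 8, and all other points have s = 0. So each zᵢ has type 432 or 443, and no point has type 4222.

Assume that all three zᵢ have type 432. They have degree 6 and lie on three distinct 4-lines, all in the single tree F. Together with the tight points on the path of F between the 4-lines of z₁ and z₂, they span a 2-connected subgraph of Γ. This subgraph has at least four vertices, all of degree 6 in Γ, and it contains a triangle. By Gallai's theorem it lies in a clique. But a tight point is adjacent to at most two of the zᵢ, a contradiction. Hence the sum is at least −13−13+14 = −12.

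In either case at most two points have type 432. If no point were tight, we would have W ≥ −2, contrary to (3). ∎

### 5.3 Links between the trees

Let 𝒯₀ be the set of components of F that have an edge. Then 1 ≤ |𝒯₀| ≤ 3. A line in one of these trees is a *leaf* if it contains exactly one tight point, and *internal* otherwise.

A *link* is a point of type 442 whose two 4-lines both belong to trees of 𝒯₀, possibly the same tree. Let J₀ be the set of links.

For J ⊆ J₀, define a graph H(J) with edge set J and no isolated vertices. Each link has one end for each of its two 4-lines:

* if the line is a leaf A, the end is the vertex A;
* if the line is internal, the end is a new vertex of degree 1, called a *stub* on that line.

The graph H(J) is simple and has maximum degree at most 3. Define

$$\delta(J)=6|J|-3\sum_{A}\bigl(3-d_{H(J)}(A)\bigr),$$

where A runs over the non-stub vertices of H(J). This quantity is additive over the components of H(J).

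We first bound δ(J₀) from below. Suppose there are n₄ 4-lines and n₄₄ tight points. The tight points have total weight −18n₄₄, and the non-tight points satisfy ∑a₄ = 4n₄−2n₄₄. Since τ = n₄−n₄₄,

$$W=36\tau+\sum_{v\text{ non-tight}}(w(v)-9a_4(v))=36|\mathcal T_0|+\sum_{v\text{ non-tight}}(w(v)-9a^*(v)).$$

Here a\*(v) counts the lines through v that belong to trees of 𝒯₀. The second equality distributes the 36 of each isolated 4-line among its four points.

In the last sum:

* a link contributes −6;
* any other point of type 442 has a\* ≤ 1 and contributes 12−9a\* ≥ 3a\*;
* any other non-tight point contributes at least g+3a\*.

Each leaf has three non-tight points. So Lemma 6 gives W ≥ 36|𝒯₀| − δ(J₀) − 18, and (3) yields

$$\delta(J_0)\ge 36|\mathcal T_0|-6 .$$

In each tree of 𝒯₀ choose one leaf as its *root*. Deleting all links on one leaf lowers δ by at most 3(6+3) = 27. Hence the set J₁ of links lying on no root satisfies

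$$\delta(J_1)\ge 9|\mathcal T_0|-6>9(|\mathcal T_0|-1).$$

Choose a non-empty set 𝒯 ⊆ 𝒯₀ and a set J ⊆ J₁, with |𝒯|+|J| minimum, such that the 4-lines of all links of J belong to trees of 𝒯 and

$$\delta(J)>9(|\mathcal T|-1).$$

By minimality, every component K of H(J) has δ(K) > 0.

Let 𝒮 ⊆ 𝒯 be non-empty. The components of H(J) that have a vertex on a line of some tree in 𝒮 have total δ greater than 9(|𝒮|−1). For 𝒮 = 𝒯 this is the displayed inequality. For 𝒮 ≠ 𝒯 it holds because, by minimality, the other components have total δ at most 9(|𝒯|−|𝒮|−1).

Now apply Hall's theorem, giving each component K capacity ⌈δ(K)/9⌉. For each T ∈ 𝒯 we can *mark* one vertex of H(J) on a line of T, in such a way that the set Σ of marked vertices in any component K satisfies

$$\delta(K)>9(|\Sigma|-1)\qquad\text{and}\qquad|\Sigma|\le 3.\tag{6}$$

**Lemma 7.** *The edges of each component K can be ordered, and each marked vertex b can be assigned an incident edge y_b, so that the edges y_b are distinct and the other end of each y_b is either a stub or incident with an earlier edge.*

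*Proof.* Suppose K has an unmarked stub. Grow a spanning tree from it one edge at a time, and let y_b be the edge by which b is reached. Put the remaining edges last. This covers the case of an edge joining two stubs, since then δ(K) = 6 and so |Σ| ≤ 1.

So assume that all h stubs of K are marked. Deleting them leaves a connected graph K₀ with m₀ ≥ 1 vertices, e₀ edges and marked set Σ₀. Since δ(K) = 12e₀+9h−9m₀, inequality (6) becomes

$$4e_0-3m_0>3|\Sigma_0|-3.\tag{7}$$

We find an edge uv of K₀, with u unmarked, such that either v is unmarked or v is incident with an edge f ≠ uv that lies on a cycle.

* If K₀ is a tree, then (7) gives e₀ > 3|Σ₀|. So some edge has both ends unmarked.
* If some cycle has an unmarked vertex u, take uv and f to be consecutive edges of that cycle.
* Otherwise Σ₀ is a triangle. By (7), K₀ is not just this triangle. Take an edge from an unmarked vertex u to a vertex v of the triangle, and let f be an edge of the triangle at v.

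Grow a spanning tree of K starting with uv, avoiding f if v is marked. For each marked b ≠ v, let y_b be the edge by which b is reached. Put the remaining edges last, and set y_v = f if v is marked. ∎

### 5.4 Completing the colouring

By the minimality of P, we can 6-colour all points except those of J and the tight points of the trees in 𝒯.

For each T ∈ 𝒯, the three non-tight points on its root are now coloured. Let C be the set of their colours. For a line B of T, let C_B = C if B is at even distance from the root in T, and let C_B be the complement of C otherwise.

**Lemma 8.** *Suppose the colouring has been extended to J, and some non-tight point on a line B of T has a colour outside C_B. Then the colouring extends to the tight points of T.*

*Proof.* Suppose it does not. The tight points of T have degree 6 and induce a connected subgraph of Γ. So we can greedily colour all of them except the one on the root, in order of decreasing distance from that point.

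Whenever exactly one tight point x of T is uncoloured, say on lines A and A′, the colour sets of A−x and A′−x must be complementary. If x′ is another tight point on A′, we may therefore move the colour of x′ to x and leave x′ uncoloured. This does not change the set of colours on A′.

Move the uncoloured point in this way along the path of T from the root to B. When it reaches B, the set of colours on B is C_B. No non-tight point has been recoloured, so this contradicts the hypothesis. ∎

Now colour the links of each component of H(J), in the reverse of the order given by Lemma 7. A link has seven neighbours, and at least two of them are uncoloured tight points. So a colour is always available.

We take extra care at each link y_b. Let B be the line of the marked vertex b. If some point of B already has a colour outside C_B, give y_b any available colour. Otherwise give y_b a colour avoiding:

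* the three colours of C_B;
* the colour, if any, of the other point on its 2-line;
* the colours on its other 4-line B′.

By Lemma 7, the line B′ contains two uncoloured points besides y_b. These are either two tight points, or a tight point and a link that is earlier in the order. So B′ has at most one coloured point. At most five colours are excluded, and a suitable colour exists.

Every tree of 𝒯 now satisfies the hypothesis of Lemma 8. Tight points of different trees are non-adjacent, so the colouring extends to all of Γ. This contradicts the choice of P and completes the proof of Theorem 1. ∎
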